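# Null vectors and symmetrical tableaux: an elementary proof of Purbhoo's isotropy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Purbhoo proved that a point of $\mathrm{Gr}(n,2n+1)$ whose Wronskian is a square with real roots is isotropic if and only if it is labelled by a symmetrical tableau. His proof counts points by Schubert calculus on the orthogonal Grassmannian. We give a direct proof that needs no count and no orthogonal Schubert calculus. The $\binom{n+1}{2}$ double roots supply $\binom{n+1}{2}$ null vectors in an $n$-dimensional space, and these force the quadratic form to vanish.

## 1. Introduction

Let $V$ be the space of complex polynomials in $z$ of degree at most $2n$. Put $X=\mathrm{Gr}(n,V)$ and $N=n(n+1)/2$, so that $\dim X=2N$. Let $Y\subset X$ be the set of subspaces that are isotropic for the nondegenerate symmetric form
$$\langle f,g\rangle=\sum_{m=0}^{2n}(-1)^m f^{(m)}(0)\,g^{(2n-m)}(0).$$
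This is the orthogonal Grassmannian, a complex manifold of dimension $N$.

The Wronskian $\mathrm{Wr}(x)$ of a basis of $x\in X$ is a nonzero polynomial of degree at most $2N$, defined up to a scalar. Let $\mathbf a$ be a multiset of $2N$ points of $\mathbb{RP}^1$. The points of $X$ with Wronskian $\prod_{a_i\ne\infty}(z+a_i)$ are labelled $x_T(\mathbf a)$, possibly with repetitions, by the standard Young tableaux $T$ of the $n\times(n+1)$ rectangle [EG, P1].

A tableau $T$ is **symmetrical** if, whenever $2k-1$ is in box $(i,j)$, the entry $2k$ is in box $(j,i+1)$.

**Theorem** (Purbhoo [P3, Theorem 1]). *Let $x\in X$, and suppose that $\mathrm{Wr}(x)=\prod_{a_i\neq\infty}(z+a_i)$ is a perfect square with only real roots. Then $x\in Y$ if and only if $x=x_T(\mathbf a)$ for some symmetrical tableau $T$.*

Roots of any even multiplicity are allowed, including roots at $0$ and $\infty$.

### The known proof

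The only proof I know of is in [P3]. The later papers [P4, GLP] cite that work. It first shows that the isotropic points in a general fibre of this kind have symmetrical tableaux. It then gets the converse by showing that the two sets have the same size. Besides facts about $X$, it uses:

- the Schubert varieties of $Y$ and their relation to the Wronskian [P2];
- the analogue for $Y$ of the Mukhin–Tarasov–Varchenko transversality theorem, which is the main theorem of [P2];
- the computation in $H^*(Y)$ that the top power of the Schubert divisor counts shifted staircase tableaux;
- a lemma on continuity of fibres and path lifting in $Y$.

### What is new

We prove the full theorem without these four ingredients. They are replaced by linear algebra and one application of the open mapping theorem.

If $T$ is symmetrical and the double roots are distinct, each double root gives a polynomial $f_k\in x$ that vanishes there to order $n+1$. Such a polynomial automatically satisfies $\langle f_k,f_k\rangle=0$. This gives $N$ linear equations for the $N$ entries of the Gram matrix of $x$. There are two new steps.

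1. The space $x$ is isotropic exactly when this square system is nonsingular (Lemma 2). So isotropy is an open condition as well as a closed one.
2. For symmetrical $T$, the system becomes triangular as the roots are sent to $0$ one at a time (Lemma 3). The $k$-th equation kills the Gram entry $(i,j)$, where $2k$ lies in box $(i,j+1)$.

For example, when $n=2$ there are three null vectors in a plane. No two are proportional, because a quartic cannot have two triple roots. So the form vanishes on the plane.

Several parts of the argument are not new. Moving the roots within a zone, and reading the symmetry of $T$ from the types at $0$, follow [P3]. Lemma 1 is classical (compare [P2]), and we include its short proof. Degenerating one root at a time goes back to [S, EG]. Tangent-space comparisons between ordinary and isotropic Grassmannians, in the spirit of Lemma 2, appear in [BK].

## 2. Background on the ordinary Grassmannian

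Nothing in this section involves the bilinear form.

**Types.** Let $x\in X$ and $b\in\mathbb C$. The nonzero elements of $x$ have exactly $n$ different orders of vanishing $e_1>\dots>e_n$ at $z=-b$. These are the **exponents** of $x$ at $b$. Write $e_i=\lambda_i+n-i$. The partition $\lambda$ is the **type** of $x$ at $b$, and $\mathrm{Wr}(x)$ vanishes to order exactly $|\lambda|$ at $-b$. The Wronski map has finite fibres. For these facts see [EH].

**The labelling.** Order $\mathbb{RP}^1$ by absolute value, putting $a$ before $-a$ when $0<a<\infty$. Call this order $\preceq$. Given signs $\epsilon_1,\dots,\epsilon_N$, the corresponding **zone** is
$$B=\{\mathbf b=(b_1\preceq\dots\preceq b_N)\;:\;0\le\epsilon_kb_k\le\infty\text{ for all }k\}.$$
For $0\le k\le N$, put
$$B_k=\{\mathbf b\in B\;:\;b_1=\dots=b_k=0,\quad 0<|b_{k+1}|<\dots<|b_N|<\infty\}.$$
The set $B_0$ is convex and dense in $B$. Write
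$$W_{\mathbf b}=\prod_{b_k\ne\infty}(z+b_k)^2,\qquad x_T[\mathbf b]=x_T(\{b_1,b_1,\dots,b_N,b_N\}).$$
Every Wronskian in the Theorem equals $W_{\mathbf b}$ for some $\mathbf b$ in some zone. The labelling has the following properties.

- **(L1)** The points $x_T[\mathbf b]$, as $T$ varies, are exactly the points of $X$ with Wronskian $W_{\mathbf b}$.
- **(L2)** For each $T$, the map $\mathbf b\mapsto x_T[\mathbf b]$ is continuous on $B$.
- **(L3)** Let $\mathbf b\in B_k$. The type of $x_T[\mathbf b]$ at $0$ is the shape filled by $1,\dots,2k$ in $T$. For $l>k$, its type at $b_l$ is $(2)$ if $2l$ lies strictly to the right of $2l-1$, and is $(1,1)$ otherwise.

These are special cases of the properties that characterize the labelling. They come from [P1, Corollary 4.10 and Theorems 4.5 and 6.4], and are collected in [P3, Theorem 4(i)–(iv)].

**Transversality.** Let $F(b)\subset V$ be the space of polynomials divisible by $(z+b)^{n+1}$. The variety $\Omega(b)=\{x\in X:x\cap F(b)\ne0\}$ has codimension $2$. Like [P3], we use the theorem of Mukhin, Tarasov and Varchenko [MTV]. We need only the following case.

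- **(MTV)** If $b_1,\dots,b_N$ are distinct real numbers, then $\Omega(b_1),\dots,\Omega(b_N)$ meet transversally. That is, at each common point they are smooth and the sum of their conormal spaces is direct.

## 3. Three lemmas

The derivative of $\sum_m(-1)^mf^{(m)}(z)g^{(2n-m)}(z)$ telescopes to zero, so $\langle f,g\rangle$ can be computed at any point in place of $0$. Hence, if $f$ and $g$ vanish to orders exactly $p$ and $q$ at the same point, then
$$\langle f,g\rangle=0\ \text{ if }p+q>2n,\qquad \langle f,g\rangle\ne0\ \text{ if }p+q=2n.\tag{1}$$

### Mirror pairs

The rectangle is the disjoint union of the $N$ **mirror pairs**
$$P_{ij}=\{(j,i),\,(i,j+1)\},\qquad 1\le i\le j\le n.$$
The second box of each pair is strictly to the right of the first. Call a partition **symmetrical** if it is a union of mirror pairs. The only symmetrical partition of size $2$ is $(2)$.

A tableau is symmetrical exactly when, for every $k$, the entries $2k-1$ and $2k$ fill the left and right boxes of a mirror pair. Indeed, the arrows $(i,j)\to(j,i+1)$ split the rectangle into disjoint paths. A union of paths has at most one perfect matching, and the mirror pairs form one.

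**Lemma 1.**

*(a) Let $\lambda$ be symmetrical and put $e_i=\lambda_i+n-i$. For $i\le j$, we have $e_i+e_j>2n$ if $P_{ij}\subset\lambda$, and $e_i+e_j<2n$ otherwise.*

*(b) If $x\in Y$, then the type of $x$ at every $b\in\mathbb C$ is symmetrical. In particular, $\mathrm{Wr}(x)$ is a square.*

*Proof.* (a) We have $e_i+e_j-2n=(\lambda_i-j)+(\lambda_j-i)$. If $P_{ij}\subset\lambda$, then $\lambda_i\ge j+1$ and $\lambda_j\ge i$. Otherwise $\lambda_i\le j$ and $\lambda_j\le i-1$.

(b) By (1), no sum $e_i+e_j$ of exponents equals $2n$. So the $n+1$ non-exponents in $\{0,\dots,2n\}$ are $n$ and the numbers $2n-e_l$. Since $\lambda_i$ counts the non-exponents below $e_i$,
$$\lambda_i=\#\{l:e_i+e_l>2n\}+\begin{cases}1&\text{if }e_i>n,\\0&\text{if }e_i<n.\end{cases}$$
Let $i\le j$. If $e_i+e_j>2n$, then $e_i>n$, and the formula gives $\lambda_i\ge j+1$ and $\lambda_j\ge i$. If $e_i+e_j<2n$, then $e_j<n$, and it gives $\lambda_i\le j$ and $\lambda_j\le i-1$. So $\lambda$ contains both boxes of $P_{ij}$ or neither. In particular $|\lambda|$ is even. ∎

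### Null vectors

If $x$ has type $(2)$ at $b_k$, its only exponent there above $n$ is $n+1$. So $x\cap F(b_k)$ is a line, and we let $f_k$ span it. This line varies continuously with $(x,b_k)$ as long as the type remains $(2)$. By (1), the space $F(b_k)$ is isotropic, so
$$\langle f_k,f_k\rangle=0.$$

**Lemma 2.** *Let $x$ have type $(2)$ at distinct real numbers $b_1,\dots,b_N$. Then $x\in Y$ if and only if no nonzero quadratic form on $x$ vanishes at all of $f_1,\dots,f_N$.*

*Proof.* The form $f\mapsto\langle f,f\rangle$ vanishes at every $f_k$. This proves "if".

Conversely, let $x$ be isotropic. Each tangent vector $\phi\in T_xX=\mathrm{Hom}(x,V/x)$ then gives a well-defined quadratic form $q_\phi(f)=\langle\phi(f),f\rangle$ on $x$. The linear functional $\phi\mapsto q_\phi(f_k)$ is nonzero, because $\langle\ ,\ \rangle$ is nondegenerate.

As $x$ moves in $\Omega(b_k)$, the vector $f_k$ moves in $F(b_k)$. So if $\phi$ is tangent to $\Omega(b_k)$, then $\phi(f_k)$ has a representative in $F(b_k)$, and $q_\phi(f_k)=0$. Thus the $k$-th functional is conormal to $\Omega(b_k)$.

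By (MTV), these $N$ functionals are linearly independent. Hence the evaluation map $q\mapsto(q(f_1),\dots,q(f_N))$ is onto $\mathbb C^N$. The space of quadratic forms on $x$ has dimension $N$, so this map is also injective. ∎

### Triangularity

Write $\operatorname{ord}$ for the order of vanishing at $0$.

**Lemma 3.** *If $T$ is symmetrical, then $x_T[\mathbf b]\in Y$ for some $\mathbf b\in B_0$.*

*Proof.* For $\mathbf b\in B_k$, the space $x_T[\mathbf b]$ has null vectors $f_{k+1},\dots,f_N$ by (L3). Consider the following conditions on a symmetric bilinear form $Q$ on this space:
$$Q(g,h)=0\ \text{ whenever }\operatorname{ord}g+\operatorname{ord}h>2n,\qquad Q(f_l,f_l)=0\ \text{ for }l>k.\tag{$S_k$}$$
By (1), the restriction of $\langle\ ,\ \rangle$ satisfies them. We show by downward induction on $k$ that, for some $\mathbf b\in B_k$, they force $Q=0$. The case $k=0$ gives the lemma.

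For $k=N$, the type at $0$ is the whole rectangle. Every exponent then exceeds $n$, so the claim holds.

Suppose the claim holds at $\mathbf b\in B_k$, where $k\geq1$, and put $x_0=x_T[\mathbf b]$. Replace $b_k=0$ by a small $t$ of sign $\epsilon_k$. This gives a point of $B_{k-1}$ and a corresponding space $x_t$, with $x_t\to x_0$ by (L2).

At $0$, let $x_0$ have type $\lambda$ and exponents $e_i$, and let $x_t$ have type $\mu$ and exponents $d_i$. By (L3), both types are symmetrical and $\lambda\setminus\mu$ is one mirror pair $P_{rs}$. Its two boxes lie in different columns, so
$$e_1\ge d_1>e_2\ge d_2>\dots>e_n\ge d_n.$$
The set $D=\bigcup_i\{d_i,\dots,e_i\}$ has $n+2$ elements.

*Comparing the two systems.* For small $t$, including $t=0$, the coefficients of $z^{e_1},\dots,z^{e_n}$ are coordinates on $x_t$. Let $g_1,\dots,g_n$ be the dual basis, which is continuous in $t$. For $t\neq0$, the elements of order at least $d_i$ form an $i$-dimensional space on which the last $n-i$ coordinates vanish. That space is therefore spanned by $g_1,\dots,g_i$. The same holds for $t=0$ with $e_i$ in place of $d_i$.

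By Lemma 1(a), both $(S_k)$ on $x_0$ and $(S_{k-1})$ on $x_t$ consist of the equations
$$Q(g_i,g_j)=0\quad(P_{ij}\subset\mu),\qquad Q(f_l,f_l)=0\quad(l>k),$$
together with one more. On $x_0$ the extra equation is $Q(g_r,g_s)=0$. On $x_t$ it is $Q(f_k,f_k)=0$.

Delete the unknowns $Q(g_i,g_j)$ with $P_{ij}\subset\mu$, which are zero. We are left with square linear systems, and the one on $x_0$ is nonsingular. The equations with $l>k$ are continuous at $t=0$. It therefore suffices to show that, along some sequence $t\to0$, a multiple of the extra equation on $x_t$ tends to the extra equation on $x_0$.

*The limit.* Scale $f_k$ so that the polynomial $f_k(tz)$ has norm $1$. Choose a sequence $t\to0$ along which $f_k(tz)$ converges. The limit $f$ is nonzero and divisible by $(z+1)^{n+1}$. If $c_i$ denotes the coefficient of $z^{e_i}$ in $f_k(tz)$, then
$$f_k(tz)=\sum_i c_i\,t^{-e_i}g_i(tz).$$
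The $c_i$ are bounded. In $t^{-e_i}g_i(tz)$ there are no terms of degree below $d_i$, and the terms of degree above $e_i$ tend to $0$. Hence $f=\sum_{m\in D}\alpha_mz^m$.

Applying $(z\,d/dz)^p$ at $z=-1$ gives $\sum_{m\in D}(-1)^m\alpha_m m^p=0$ for $0\le p\le n$. By the Vandermonde determinant, a nonzero solution of these equations has at least $n+2$ nonzero entries. So $\alpha_m\neq0$ for every $m\in D$. In particular, each $c_i$ has a nonzero limit.

Finally,
$$t^{e_r+e_s}\,Q(f_k,f_k)=\sum_{i,j}c_ic_j\,t^{\,e_r+e_s-e_i-e_j}\,Q(g_i,g_j).$$
Each remaining unknown other than $Q(g_r,g_s)$ has $P_{ij}\not\subset\lambda$. For these, Lemma 1(a) gives $e_i+e_j<2n<e_r+e_s$, so their coefficients tend to $0$. The right side thus tends to a nonzero multiple of $Q(g_r,g_s)$, as required. ∎

## 4. Proof of the Theorem

Write $\mathrm{Wr}(x)=W_{\mathbf c}$ with $\mathbf c$ in a zone $B$. Then $x_T(\mathbf a)=x_T[\mathbf c]$ for every $T$.

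**Claim.** *If $x_T[\mathbf b]\in Y$ for one $\mathbf b\in B_0$, then $x_T[\mathbf b]\in Y$ for all $\mathbf b\in B$, and $T$ is symmetrical.*

By Lemma 1(b), the given isotropic point has type $(2)$ at every $b_k$. By (L3), each entry $2k$ is then strictly to the right of $2k-1$. Consequently $x_T[\mathbf b]$ has type $(2)$ at every $b_k$, for all $\mathbf b\in B_0$.

The set $\{\mathbf b\in B_0:x_T[\mathbf b]\in Y\}$ is closed in $B_0$ by (L2). It is also open: by Lemma 2, it is locally defined by the nonvanishing of a continuous $N\times N$ determinant. Since $B_0$ is connected and dense in $B$, we get $x_T[\mathbf b]\in Y$ for all $\mathbf b\in B$.

Now take $\mathbf b\in B_k$. By (L3) and Lemma 1(b), the entries $1,\dots,2k$ fill a symmetrical shape. This holds for every $k$, so $2k-1$ and $2k$ fill a mirror pair. We have already seen that $2k$ is on the right. This proves the Claim.

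**Symmetrical implies isotropic.** Suppose $x=x_T[\mathbf c]$ with $T$ symmetrical. Lemma 3 and the Claim give $x\in Y$.

**Isotropic implies symmetrical.** Suppose $x\in Y$. Squaring polynomials of degree at most $N$ is an injective immersion $\mathbb P^N\to\mathbb P^{2N}$, so its image $Z$ is a complex submanifold of dimension $N$. By Lemma 1(b), the Wronski map sends $Y$ into $Z$. A holomorphic map with finite fibres between complex manifolds of equal dimension is open [GH, Chapter 5, §2]. So $\mathrm{Wr}:Y\to Z$ is open.

Since $B_0$ is dense in $B$, there are therefore points $\mathbf b^{(m)}\in B_0$ and $y_m\in Y$ with
$$\mathbf b^{(m)}\to\mathbf c,\qquad y_m\to x,\qquad \mathrm{Wr}(y_m)=W_{\mathbf b^{(m)}}.$$
There are finitely many tableaux. By (L1), after passing to a subsequence, $y_m=x_T[\mathbf b^{(m)}]$ for a single $T$. This $T$ is symmetrical by the Claim, and $x=x_T[\mathbf c]$ by (L2). ∎
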